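# The main gap for essentially free and projective algebras

Claude

*Autonomous unpublished manuscript*

ABSTRACT: We prove a structure/non-structure theorem for the essentially free algebras, and for the projective algebras, of any Mal'tsev variety in a countable vocabulary. Either each of them is a free product, over a countable algebra, of countable factors and one factor of size at most $2^{\aleph_0}$, or there are at least $2^{<\lambda}$ of them in every uncountable limit cardinal $\lambda$. The dividing line is a property of countable algebras.

## Introduction and notation

Throughout, $T$ is a variety in a countable vocabulary, and an **algebra** is a nonempty model of $T$. We write $F(X)$ for the free algebra on $X$ and $B[X]$ for the free product $B*F(X)$. The **free product over** $B$ is denoted by $*_B$, and isomorphism over $B$ by $\cong_B$. For an extension $E$ of $B$, $E^{(\omega)}$ is the free product over $B$ of $\omega$ copies of $E$. We put $\mathfrak c=2^{\aleph_0}$.

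The variety is **Mal'tsev** if it has a term $m$ satisfying $m(x,y,y)=x=m(y,y,x)$. This covers all varieties of groups, rings, modules, Lie algebras, loops, Boolean algebras and Heyting algebras.

An algebra $M$ is **essentially free** if $M[Y]$ is free for some $Y$, and **projective** if it is a retract of a free algebra. Our proofs apply to both notions. So fix one of them, call the corresponding algebras **good**, and let $I(\lambda)$ be the number of isomorphism types of good algebras of size $\lambda$.

Following [MeSh], Mekler, Shelah and Spinas [MeShSp] studied the cardinals in which an essentially free algebra can be almost free without being free. Their examples are free products of countable algebras over a countable base. Behind this existence problem lies a classification problem: do all essentially free algebras look like this, and if not, how many are there?

The two classical answers are very different. By Kaplansky [Ka], every projective module is a direct sum of countably generated ones, so there are few. By Koppelberg [Ko], there are exactly $2^{<\lambda}$ projective Boolean algebras in each regular uncountable $\lambda$ (see also [GeSh]). The work on general varieties, from [EkMe] and [MeSh] to [HyPaQu], concerns the existence of almost free algebras and the model theory of free ones. As far as we know, it gives no such count. We show that every Mal'tsev variety follows one of the two classical patterns, in the manner of Shelah's main gap [Sh2].

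**Theorem.** *If $T$ is Mal'tsev, then exactly one of the following holds.*

(A) *Every good algebra has the form $M_0*_C\big(*_C\{Z_i:i\in I\}\big)$, where $C$, $M_0$ and the $Z_i$ are good, $C$ and the $Z_i$ are countable, and $|M_0|\le\mathfrak c$. Consequently $I(\aleph_\alpha)\le(|\alpha|+2)^{\mathfrak c}$ for all $\alpha$.*

(B) *$I(\lambda)\ge2^\mu$ whenever $\mu$ is infinite and $\lambda\ge\mu^{+\omega}$. In particular, $I(\lambda)\ge2^{<\lambda}$ for every uncountable limit cardinal $\lambda$.*

The proof is in ZFC. As in [MeShSp], it turns on a property of countable algebras, here called $\mathrm{Pr}_*(T)$. In Section 2 we show that this property implies (B), and in Section 3 that its failure implies (A). For varieties of rings with 1, and others, we improve (B) to a bound which Boolean algebras attain. Unlike [MeShSp], we need the Mal'tsev term, and we do not obtain a classification without it.

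Several tools are borrowed. We use Eilenberg's swindle as Bass does in [Ba], Shelah's coding of stationary sets by trees [Sh2], and a discrete form of the approximate intertwining argument for $C^*$-algebras (see [Rø]). Singular cardinals are treated by the method of [Sh1] and [Ho]. For clubs, stationary sets and pressing down, also in $[K]^{\aleph_0}$, see [Je]. The letter $\chi$ denotes a large enough regular cardinal.

## 1. Every good algebra is built from countable cells

An extension $E$ of $B$ is **projective over** $B$ if it is a retract over $B$ of some $B[X]$. It is **essentially free over** $B$ if $E[Y]\cong_BB[X]$ for some $X,Y$; this implies projectivity. **Good over** $B$ refers to the notion we have fixed.

Good extensions are closed under free products over the base, and under **base change** $E\mapsto B'*_BE$ along any homomorphism $B\to B'$. The union of a continuous chain with good steps is good over its first member. (For projectivity, use the lifting property. For essential freeness, adjoin at each step the variables which make that step free.) Every good extension retracts onto its base, since the base is nonempty. In particular, a subproduct of a free product of good extensions is a subalgebra of it.

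**Definition 1.1.** A **cell type** $G$ is a countable set of equations in variables $\bar u=\langle u_n:n<\omega\rangle$ and $\bar x=\langle x_n:n<\omega\rangle$ which presents, on the generators $\bar x$, a good extension of $F(\bar u)$. For $\bar b\in B^\omega$, the **cell** $G(\bar b)$ is the good extension of $B$ obtained by substituting $\bar b$ for $\bar u$.

A **complex** over $B$ is a well-ordered set $K$ together with, for each $e\in K$, a cell type $G_e$, new generators $\bar x_e$, and an $\omega$-sequence $\bar a_e$ of **entries**. Each entry is an element of $B$ or a generator of some $d<e$. We call the members of $K$ its cells. The algebra $B\langle K\rangle$ is presented over $B$ by all the $\bar x_e$, subject to the equations of the $G_e(\bar a_e)$.

A **subcomplex** is a set $Y\subseteq K$ which contains, together with $e$, every cell having a generator among the entries of $e$.

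Subcomplexes are closed under unions and intersections, and every countable set lies in a countable one. If $Y$ is a subcomplex, then $K\setminus Y$ is a complex over $B\langle Y\rangle$ which presents $B\langle K\rangle$. So $B\langle K\rangle$ is a good extension of $B\langle Y\rangle$. Allowing terms as entries would give nothing new, since the terms can be written into the cell type.

A countable complex may be regarded as a single cell. Its type is obtained by replacing the occurrences of entries from the base by distinct variables. A **coarsening** of $K$ is a partition of $K$ into countable **blocks**, well-ordered so that every initial union is a subcomplex. Regarding each block as a cell, we get a complex presenting the same algebra. We identify a set of blocks with its union.

The following is Kaplansky's closure argument. Compare the skeletons in [Ko], and [MaRoVo] for a categorical treatment of retracts.

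**Lemma 1.2.** *Every good algebra $M$ has the form $C\langle K\rangle$ with $C$ countable and good.*

PROOF: Write $M=r[F(X)]$ with $r$ an idempotent endomorphism. In the essentially free case take $F(X)=M[Y]$, and let $r$ send $Y$ into $M$. For nonempty $U\subseteq X$ put $M_U=r[F(U)]$. Call $U$ closed if $M_U\subseteq F(U)$ and, in the essentially free case, $F(U)$ is generated by $M_U$ and $Y_U=Y\cap F(U)$. Unions of closed sets are closed, and every countable set lies in a countable closed one.

Let $U\subseteq U'$ be closed. Map $F(U')$ to $M_U[U'\setminus U]$ by applying $r$ to the members of $U$. Then map $M_U[U'\setminus U]$ to $M_{U'}$ over $M_U$ by applying $r$ to the remaining variables. Both maps fix $M_U$, and their composite is $r$. Hence $M_{U'}$ is projective over $M_U$. In the essentially free case $F(U)=M_U[Y_U]$, as $M_U$ is a retract of $M$, and so
$$M_{U'}[Y_{U'}]=F(U')=M_U[Y_U][U'\setminus U].$$
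Thus $M$ is the union of a continuous chain of good algebras which starts with a countable one and has countably generated good steps.

It remains to see that such a step $B\subseteq E$ is a cell. Let $B$ be a retract of $F(V)$ with $V$ infinite. Then $E'=F(V)*_BE$ is the image of an idempotent $p$ of $F(V)[\bar x]$ over $F(V)$. So it is presented by the equations $x_n=p(x_n)$, whose parameters lie in a countably infinite $V_0\subseteq V$. Base change along a retraction $F(V)\to F(V_0)$ shows that these equations form a cell type. Base change along $F(V)\to B$ gives back $E$. ∎

## 2. Pr$_*(T)$ yields many good algebras

**Definition 2.1.** The property $\mathrm{Pr}_*(T)$ holds if there is a cell type $G$ such that $G(\bar x)^{(\omega)}$ and $G(\bar o)^{(\omega)}$ are not isomorphic over $F(\bar x,\bar o)$. Here $\bar x,\bar o$ are disjoint $\omega$-sequences of free generators.

**Theorem 2.2.** *If $T$ is Mal'tsev and $\mathrm{Pr}_*(T)$ holds, then* (B) *holds.*

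PROOF: Let $\lambda\ge\mu^{+\omega}$. Replacing $\mu$ by $\mu^+$, we may assume that $\mu$ is regular and uncountable. Let $G$ witness $\mathrm{Pr}_*(T)$.

For $\bar a\in B^\omega$ and $S\subseteq B^\omega$, write $\bar a\preceq S$ if for some countable $S^*\subseteq S$ the algebra $\Pi=*_B\{G(\bar b)^{(\omega)}:\bar b\in S^*\}$ satisfies $G(\bar a)*_B\Pi\cong_B\Pi$. Write $S'\preceq S$ if this holds for all $\bar a\in S'$. Since $\Pi\cong_B\Pi^{(\omega)}$, the relation $\preceq$ is reflexive and transitive. By base change it is preserved by homomorphisms. In particular, it has the same meaning in an algebra and in a retract of it. Moreover:

(1) $\bar x\not\preceq\{\bar o\}$ in $F(\bar x,\bar o)$.

Indeed, otherwise by symmetry both $G(\bar x)^{(\omega)}$ and $G(\bar o)^{(\omega)}$ would be isomorphic to their free product.

A *system* is a free algebra $B$ of size $\mu$ whose basis includes $\bar o$, together with sets $S_0\supseteq S_1\supseteq\cdots$ in $B^\omega$ which contain $\bar o$ and have size at most $\mu$. Its algebra $M$ is the free product over $B$ of

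- $\lambda$ copies of $G(\bar o)$, and
- for each $n<\omega$ and $\bar a\in S_n$, $\mu^{+(n+1)}$ copies of $G(\bar a)$, said to have level $n$.

We call $\bar a$ the label of a factor $G(\bar a)$. Clearly $M$ is good. It has size $\lambda$, since $G(\bar o)\ne B$ by the choice of $G$.

Suppose $N\prec H(\chi)$ has the system as an element. Say that $N$ *splits* the system if there is a retraction $\pi:B\to B\cap N$ with $\pi[S_n]\preceq S_n\cap N$ for all $n$.

**Claim.** *Let $f:M\to M'$ be an isomorphism between the algebras of two systems, and let $N\prec H(\chi)$ contain $T$, $G$, $f$ and the two constructions. If $N$ splits the second system, then it splits the first.*

PROOF: We first show that $f[S_n]\preceq S'_n$. Going back and forth, find subproducts $A\subseteq M$ and $A'\subseteq M'$ with at most $\mu^{+n}$ factors, including all those of level less than $n$, such that $f[A]=A'$. Over $A$, the algebra $M$ is a free product of cells with labels in $S_n$, and every member of $S_n$ occurs. The same holds for $M'$ over $A'$.

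Let $\bar a\in S_n$. Going back and forth again, find countable sets of the remaining factors, the first including one labelled $\bar a$, whose products over $A$ and $A'$ correspond under $f$. Taking $\omega$-th powers gives $f(\bar a)\preceq S'_n$.

Symmetrically $f^{-1}[S'_n]\preceq S_n$. Since the witnesses are countable, elementarity gives $f^{-1}[S'_n\cap N]\preceq S_n\cap N$.

Let $\pi':B'\to B'\cap N$ witness splitting. It extends to a retraction $M'\to M'\cap N$ as follows. Fix the generators of the factors indexed in $N$. Send the generators of any other factor $G(\bar a)$ into $B'\cap N$, using a retraction of $G(\pi'(\bar a))$ onto $B'\cap N$. Now let $\rho\in N$ be a retraction $M\to B$. Then $\rho f^{-1}\pi'f\restriction B$ witnesses that $N$ splits the first system. ∎

For each $\gamma<\mu$ of cofinality $\omega$, fix an increasing cofinal sequence $\eta_\gamma:\omega\to\gamma$. To every set $\Sigma$ of such ordinals we shall attach a system satisfying:

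(2) If $N\prec H(\chi)$ contains all these data and $N\cap\mu=\delta<\mu$, then $N$ splits the system if and only if $\delta\notin\Sigma$.

This suffices. By the Claim, the isomorphism type of $M$ then determines $\Sigma$ modulo the nonstationary ideal. Taking unions from a family of $\mu$ disjoint stationary sets, we obtain $2^\mu$ algebras.

For a $k$-tuple $\bar a$, let $\bar a^\circ$ be $\bar o$ with its first $k$ coordinates replaced by $\bar a$.

*Case 1: $(\bar x\restriction k)^\circ\not\preceq\{\bar o\}$ for some $k$.*

Let $B$ be free on $\bar o$ and $k$-tuples $\bar v_\nu$, for $\nu\in\mu^{<\omega}\cup\{\eta_\gamma:\gamma\in\Sigma\}$. Let $g_n$ be the endomorphism fixing $\bar o$ and sending $\bar v_\nu$ to $\bar v_{\nu\restriction n}$, where $\nu\restriction n=\nu$ if $\nu$ is shorter than $n$. Put
$$O=\{\bar a\in F(\bar o)^k:\bar a^\circ\preceq\{\bar o\}\},\qquad S_n=\{\bar a^\circ:\bar a\in B^k,\ g_n(\bar a)\in O\}.$$
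The $S_n$ decrease, because $g_ng_{n+1}=g_n$.

Suppose $\delta\notin\Sigma$. Every index $\nu$ then has a longest initial segment $\nu^*$ in $N$. Let $\pi$ fix $\bar o$ and send $\bar v_\nu$ to $\bar v_{\nu^*}$. This retraction commutes with every $g_n$, so $\pi[S_n]\subseteq S_n\cap N$.

Suppose $\delta\in\Sigma$ and that $\pi$ witnesses splitting. Put $\eta=\eta_\delta$, which is not in $N$. The tuple $\pi(\bar v_\eta)$ involves finitely many indices, all in $N$. Choose $n$ so that none of them extends $\eta\restriction n$. Let $h:B\to F(\bar x,\bar o)$ fix $\bar o$, and put
$$h(\bar v_\nu)=\begin{cases}\bar x\restriction k&\text{if }\nu\supseteq\eta\restriction n,\\ \bar o\restriction k&\text{otherwise.}\end{cases}$$
Then $h=hg_n$, so $h[S_n]\preceq\{\bar o\}$. Hence:

(3) $h\pi[S_n]\preceq\{\bar o\}$.

The tuple $\bar c=h\pi(\bar v_\eta)$ lies in $F(\bar o)^k$, whereas $h\pi(\bar v_{\eta\restriction n})=\bar x\restriction k$. We apply $m$ coordinatewise. Since $m(\bar v_\eta,\bar v_{\eta\restriction n},\bar o\restriction k)^\circ\in S_n$, (3) gives
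$$m(\bar c,\bar x\restriction k,\bar o\restriction k)^\circ\preceq\{\bar o\}.$$
Substituting $\bar o$ for $\bar x$, we get $\bar c\in O$. Therefore $m(\bar v_{\eta\restriction n},\bar v_\eta,\bar c)^\circ\in S_n$. The image of this sequence under $h\pi$ is $(\bar x\restriction k)^\circ$, so (3) contradicts the case assumption.

*Case 2: $(\bar x\restriction k)^\circ\preceq\{\bar o\}$ for all $k$.*

By substitution, $\bar a\preceq\{\bar o\}$ whenever $\bar a$ differs from $\bar o$ in finitely many places. Let $B$ be free on $\bar o$ and elements $v_\nu$, $\nu\in\mu^{<\omega}$. Put $\bar a_\gamma=\langle v_{\eta_\gamma\restriction j}:j<\omega\rangle$, and let $S_n=\{\bar o\}\cup\{\bar a_\gamma:\gamma\in\Sigma\}$ for every $n$.

If $\delta\notin\Sigma$, retract by sending each $v_\nu$ with $\nu\notin N$ to $o_{\mathrm{lh}(\nu)}$. For $\gamma<\delta$ this fixes $\bar a_\gamma$. For $\gamma>\delta$ it sends $\bar a_\gamma$ to a finite modification of $\bar o$. So $N$ splits the system.

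If $\delta\in\Sigma$, every retraction onto $B\cap N$ fixes $\bar a_\delta$. So splitting would give
$$\bar a_\delta\preceq\{\bar o\}\cup\{\bar a_\gamma:\gamma\in\Sigma\cap\delta\}.$$
Fix $\bar o$, send $v_{\eta_\delta\restriction j}$ to $x_j$, and send every other $v_\nu$ to $o_{\mathrm{lh}(\nu)}$. The left side becomes $\bar x$, and each sequence on the right becomes a finite modification of $\bar o$. This contradicts (1). ∎

The hypothesis of the next theorem holds in every variety of rings with 1, with $q(w,x,y)=wx+(1-w)y$. By Koppelberg's count, its conclusion is best possible. An algebra of size $\mu^+$ is **almost free** if it is the union of a continuous chain of length $\mu^+$ of smaller free subalgebras.

**Theorem 2.3.** *Suppose that $T$ is Mal'tsev and has closed terms $e_0,e_1$ and a term $q$ with $q(e_1,x,y)=x$ and $q(e_0,x,y)=y$. If $\mathrm{Pr}_*(T)$ holds, then $I(\mu^+)\ge2^\mu$ for every regular uncountable $\mu$. In the essentially free case the $2^\mu$ algebras can be taken almost free.*

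PROOF: If all $S_n$ are equal, we may define $M$ using $\mu^+$ copies of each cell, since the proof of the Claim is then needed only for $n=0$.

In both cases above, add free generators $w_\alpha$ ($\alpha<\mu$) to $B$. In Case 1 replace every $S_n$ by
$$S=\{\bar o\}\cup\{q(w_j,\bar a,\bar o\restriction k)^\circ:j<\omega,\ \bar a^\circ\in S_j\}.$$
For $\delta\notin\Sigma$, extend $\pi$ by fixing $w_\alpha$ for $\alpha<\delta$ and sending the other $w_\alpha$ to $o_0$. For $\delta\in\Sigma$, extend $h$ by sending $w_n$ to $e_1$ and the other $w_\alpha$ to $e_0$. Then $h[S]\preceq\{\bar o\}$. As any splitting retraction fixes $w_n$, we again obtain (3) for the old set $S_n$, and the same contradiction. Case 2 needs no further change.

The $w_\alpha$ with $\alpha\ge\omega$ occur in no label. So in the essentially free case, every subproduct with $\mu$ factors has the form $A[Y]$, with $A$ essentially free and $|A|=|Y|=\mu$. By a Löwenheim–Skolem argument such an algebra is free. ∎

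## 3. If Pr$_*(T)$ fails, every good algebra is a free product

**Theorem 3.1.** *If $T$ is Mal'tsev and $\mathrm{Pr}_*(T)$ fails, then* (A) *holds.*

Assume these hypotheses throughout the section. Fix a countable good algebra $C$ and an element $0\in C$. We write $\otimes$ for $*_C$, and $B$ always denotes a good extension of $C$.

The **power** of a cell type $G$ is the algebra $[G]=G(0,0,\dots)^{(\omega)}$, formed over $C$ and taken up to isomorphism over $C$. There are at most $\mathfrak c$ powers. Order them by $Z\le Z'$ if $Z\otimes Z'\cong_CZ'$. Since $Z\cong_CZ^{(\omega)}$, this is a partial order in which countable joins exist and are given by $\otimes$. An **ideal** is a set of powers closed downwards and under countable joins.

Let $E=G(\bar b)$ be a cell over $B$. As $\mathrm{Pr}_*(T)$ fails, base change gives $E^{(\omega)}\cong_BB\otimes[G]$. Since $B$ retracts onto $C$, this determines $[G]$, and we may write $[E]$ for it. The power is unaffected by base change over $C$. From $E*_BE^{(\omega)}\cong_BE^{(\omega)}$ in one direction, and by taking $\omega$-th powers in the other, we get:

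(4) $[E]\le Z$ if and only if $E\otimes Z\cong_BB\otimes Z$.

For a countable complex $D$ over $B$, write $[D]=[B\langle D\rangle]$ and $\sigma(D)=\bigvee_{e\in D}[G_e]$. If we adjoin $[G_e]$ along with each cell $e$, then (4) gives $B\langle D\rangle\otimes\sigma(D)\cong_BB\otimes\sigma(D)$. So:

(5) $[D]\le\sigma(D)$.

Call $D$ **tight** if equality holds. Call an extension of $B$ **constant** if it is isomorphic over $B$ to $B\otimes\bigotimes_iZ_i$ for some family of powers $Z_i$. If it is isomorphic to $B\otimes Z$ for a single power $Z$, we say that it has **value** $Z$.

The plan is to absorb each cell, by (4), into a copy of its power found elsewhere in the algebra. The difficulty is that further cells are attached to that copy, and they must be absorbed as well. Lemma 3.6 produces a presentation in which this can be done.

**Lemma 3.2.** *Let $\kappa$ be an infinite cardinal and $\langle B_\xi:\xi\le\kappa\rangle$ a continuous chain whose steps are cells. Suppose that the power of every step lies in the ideal generated by those $Z$ which are the value of $\kappa$ many steps. Then $B_\kappa\cong_{B_0}B_0\otimes\bigotimes_\xi Z_\xi$, where $\xi$ ranges over the steps having a value, and $Z_\xi$ is that value.*

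PROOF: For each step $\xi$ without a value, choose a countable set $I_\xi$ of later steps with values whose join is above the power of step $\xi$. A recursion of length $\kappa$ makes the $I_\xi$ pairwise disjoint.

A step with a value can be presented using only parameters from $C$. So we may move the steps in $I_\xi$ to just after $\xi$, without changing the algebra presented. By (4), step $\xi$ together with $I_\xi$ then has value $\bigotimes_{\eta\in I_\xi}Z_\eta$. ∎

**Lemma 3.3.** *Suppose $\bar b_k\in B^\omega$ ($k<\omega$) converge to $\bar b$, that is, each coordinate of $\bar b_k$ is eventually that of $\bar b$. Then $E=*_B\{G(\bar b_k):k<\omega\}$ has value $[G]$.*

PROOF: Let $Z=[G]$ and $P=E\otimes Z$. By (4), $P\cong_BB\otimes Z$. We show that $E\cong_BP$, using the following fact.

(6) For finite $s\subseteq E$ and $t\in P$, some automorphism of $P$ over $B$ fixes $s$ pointwise and maps $t$ into $E$.

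Choose $l<\omega$ and a finite tuple $\bar z$ in $Z$ so that $s$ lies in the first $l$ factors of $E$, and $t$ is generated by these factors and $\bar z$. Under $B\otimes Z\cong_BG(\bar b)^{(\omega)}$, the tuple $\bar z$ lies in the product of finitely many factors, say $j$. Write $H(\bar u_1,\dots,\bar u_j)$ for the free product of the cells $G(\bar u_i)$, and put $d=(\bar b,\dots,\bar b)$. Exchanging factors, we get an automorphism $\varphi$ of $H(d)\otimes Z$ over $B$ which sends $\bar z$ into $H(d)$. Write $\varphi(\bar z)=\bar\tau$, a tuple of terms in the generators of $H$ with constants from $B$.

Over $B'=B[\bar u_1,\dots,\bar u_j]$, (4) gives an isomorphism
$$\psi:H(\bar u_1,\dots,\bar u_j)\otimes Z\to B'\otimes Z.$$
Every substitution $c$ of elements of $B$ for the new variables specializes it to an isomorphism $\psi_c:H(c)\otimes Z\to B\otimes Z$. Only finitely many of the variables occur in $\psi(\bar z)$ and $\psi(\bar\tau)$. For large $k\ge l$, the substitution $c=(\bar b_{k+1},\dots,\bar b_{k+j})$ agrees with $d$ on these. Then $\vartheta=\psi_d^{-1}\psi_c$ sends $\bar z$ to $\bar z$ and $\bar\tau$ to $\bar\tau$. So $\vartheta^{-1}\varphi\vartheta$ is an automorphism of $H(c)\otimes Z$ sending $\bar z$ into $H(c)$. Extend it by the identity on the other factors of $E$. This proves (6).

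Let $\{y_n:n<\omega\}$ and $\{p_n:n<\omega\}$ generate $E$ and $P$ over $B$. Put $\alpha_0=\mathrm{id}_P$ and $s_0=\emptyset$. Given $\alpha_n$ and $s_n$, apply (6) to $s_n$ and $t=\alpha_n^{-1}(p_n)$, obtaining $\beta$. Put $\alpha_{n+1}=\alpha_n\beta^{-1}$ and $s_{n+1}=s_n\cup\{y_n,\beta(t)\}$. The maps $\alpha_n\restriction E$ are eventually constant at each point. Their limit is an embedding over $B$ whose range contains every $p_n$. ∎

The next lemma is the only place in this section where the term $m$ is used.

**Lemma 3.4.** *Let $W$ be a countable complex over $B$ and $s$ a finite set of its generators. There is a finite set $\Delta(W,s)\subseteq W$, empty if $s$ is, with the following property. If $W'$ arises from $W$ by replacing some entries from $s$ by $0$, in cells outside $\Delta(W,s)$, then $[W']\le[W]$.*

PROOF: For each position $i\in W\times\omega$ whose entry $a_i$ is a generator, take a new variable $p_i$ and replace $a_i$ by $m(a_i,p_i,0)$. This presents a cell $\tilde E$ over $B[\bar p]$. Setting all $p_i$ equal to $0$ gives back $B\langle W\rangle$, so $\tilde E$ has power $Z=[W]$. By (4) there is an isomorphism over $B[\bar p]$,
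$$\psi:\tilde E\otimes Z\to(B\otimes Z)[\bar p].$$
Write $\psi[s]$ using finitely many $p_i$, and let $\Delta(W,s)$ be the set of cells to which their positions belong.

Let $Q$ be the set of positions changed in $W'$. On the left, impose the relations $p_i=a_i$ for $i\in Q$ and $p_i=0$ for $i\notin Q$. Since $m(a,a,0)=0$ and $m(a,0,0)=a$, the quotient is $B\langle W'\rangle\otimes Z$.

The corresponding relations on the right are $p_i=\psi(a_i)$ for $i\in Q$ and $p_i=0$ for $i\notin Q$. These elements $\psi(a_i)$ involve no $p_j$ with $j\in Q$. So the relations just eliminate the variables, and the quotient is $B\otimes Z$. Now apply (4). ∎

Say that $Z$ **occurs** in a countable complex if it has subcomplexes $Y\subseteq Y'$ such that $B\langle Y'\rangle$ has value $Z$ over $B\langle Y\rangle$. Let $D^{(\omega)}$ be the disjoint union of $\omega$ copies of the complex $D$.

**Lemma 3.5.** *Let $D$ be a countable complex.*

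(i) *If $\sigma(D)\le\bigvee_nZ_n$ and each $Z_n$ occurs in $D^{(\omega)}$, then $D$ is tight.*

(ii) *If $\sigma(D)\le\bigvee_n[D_n]$ for subcomplexes $D_n\subseteq D$, then $D$ is tight. In particular, a countable union of tight subcomplexes is tight.*

PROOF: (i) Write $D^{(\omega)}$ as a disjoint union of $\omega$ copies of itself, and assign each $Z_n$ to infinitely many copies. Adjoin each copy in three steps, namely $Y$, then $Y'\setminus Y$, then the rest, so that the middle step has the assigned value. By (5), every step has power at most $\sigma(D)$. By Lemma 3.2, $B\langle D\rangle^{(\omega)}$ has a value above every $Z_n$. This value is $[D]$.

(ii) The power $[D_n]$ occurs in $D^{(\omega)}$, with $Y=\emptyset$ and $Y'=D_n^{(\omega)}$. ∎

Call a complex **reduced** if every cell lies in a countable tight subcomplex.

**Lemma 3.6.** *Every complex $K$ has a reduced coarsening.*

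PROOF: We use induction on $|K|$, for all bases at once. If $K$ is countable, take one block.

Let $K$ be uncountable. Its countable subcomplexes form a club in $[K]^{\aleph_0}$. By pressing down, for every finite set $s$ of generators there is a finite $\Delta(s)\subseteq K$ such that $\Delta(W,s)=\Delta(s)$ for stationarily many $W$.

Write $K$ as the union of a continuous chain of subcomplexes $K_i$ of smaller size, with $K_0=\emptyset$, such that $\Delta(s)\subseteq K_i$ whenever $s$ consists of generators of $K_i$. By induction, $K_{i+1}\setminus K_i$ has a reduced coarsening $L_i$ over $B\langle K_i\rangle$. Together these form a coarsening $L$ of $K$. We show that $L$ is reduced. Below, $\sigma$ is always computed from the blocks of $L$.

A *piece* is a nonempty countable tight subcomplex $R$ of some $L_i$. Let $\partial R$ be the set of generators of $K_i$ which are entries of $R$. For each finite $s\subseteq\partial R$, stationarity gives a countable subcomplex $W(R,s)\supseteq R$ of $L$ with
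$$\Delta(W(R,s),s)=\Delta(s)\subseteq K_i.$$
Obtain $W'(R,s)$ from it by replacing all entries from $s$ in the cells of $R$ by $0$. This changes entries of blocks, but not their types. By Lemma 3.4:

(7) $[W'(R,s)]\le[W(R,s)]$.

Given a block of $L$, close off in $\omega$ steps to get a countable family $\mathcal R$ of pieces which covers this block and covers every $W(R,s)$ with $R\in\mathcal R$. Then $D=\bigcup\mathcal R$ is also the union of these $W(R,s)$, so it is a subcomplex of $L$. Let $P$ be the disjoint union of the corresponding complexes $W'(R,s)$. As the pieces are tight:

(8) $\sigma(P)=\sigma(D)=\bigvee_{R\in\mathcal R}[R]$.

Each of these powers $[R]$ occurs in $P^{(\omega)}$. To see this, let $R\subseteq L_i$, and let $s_0\subseteq s_1\subseteq\cdots$ be finite sets with union $\partial R$. Take disjoint copies of the $W'(R,s_k)$ in $P^{(\omega)}$. Let $Y$ be the union of their parts coming from $K_i$, and let $Y'$ consist of $Y$ and their copies of $R$. Over $B\langle Y\rangle$, these copies of $R$ are cells of a single type. Their entries from $B$ agree, and every other entry is eventually $0$. So Lemma 3.3 applies.

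By (8) and Lemma 3.5(i), $P$ is tight. Using (7),
$$\sigma(D)=[P]=\bigvee_{R,s}[W'(R,s)]\le\bigvee_{R,s}[W(R,s)].$$
By Lemma 3.5(ii), $D$ is tight. ∎

We shall use Hajnal's free set theorem [Ha] in the following form. If $\lambda\ge\aleph_2$ and each $\alpha<\lambda$ is assigned a countable set $f(\alpha)\subseteq\lambda\setminus\{\alpha\}$, then there is an infinite $H\subseteq\lambda$ with $f(\alpha)\cap H=\emptyset$ for all $\alpha\in H$.

**Lemma 3.7.** *Let $K$ be a complex over $C$, and let $\lambda>\mathfrak c$ be regular. There is a nonempty family $\mathcal X_\lambda$ of subcomplexes of size less than $\lambda$, closed under unions of chains of length less than $\lambda$, with the following property. If $X\in\mathcal X_\lambda$ and $U\subseteq K$ has size less than $\lambda$, then for some $X'\in\mathcal X_\lambda$ containing $X\cup U$, the algebra $C\langle X'\rangle$ is constant over $C\langle X\rangle$.*

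PROOF: We define an increasing continuous sequence of subcomplexes $Y_i$ ($i<\mathfrak c^+$) of size less than $\lambda$, with $Y_0=\emptyset$. Given $Y_i$, let $L_i$ be a reduced coarsening of $K\setminus Y_i$, and let $J_i$ be the ideal generated by the powers of its blocks. Choose $N_i\prec H(\chi)$ of size less than $\lambda$ such that

- $N_i\cap\lambda\in\lambda$ and $Y_i\cup(\mathfrak c+1)\subseteq N_i$;
- $T,C,K,\lambda$ and all $Y_j,L_j$ with $j\le i$ belong to $N_i$.

Put $Y_{i+1}=K\cap N_i$. Note that every cell type belongs to $N_i$.

Let $j<i$. Then $K\setminus Y_i$ is a union of $L_j$-blocks. By Lemma 3.5(ii) and a closure argument, every $L_i$-block lies in a countable tight subcomplex $R$ of $L_i$ which is also a union of $L_j$-blocks. The power of that block is at most $[R]$, and $[R]\in J_j$ by (5). Hence $J_i\subseteq J_j$.

As there are at most $\mathfrak c$ powers, we can fix $i$ with $J_i=J_{i+1}$. Put $L=L_i$, $N=N_i$ and $Y=Y_{i+1}$. Let $\mathcal R$ be the family of countable subcomplexes of $K\setminus Y$ which are unions of $L$-blocks. The preceding paragraph shows:

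(9) The power of every block of $L$ lies in the ideal generated by $\{[R]:R\in\mathcal R\}$.

Let $\mathcal X_\lambda$ consist of the subcomplexes $X\supseteq Y$ of size less than $\lambda$ for which $X\setminus Y_i$ is a union of $L$-blocks.

**Claim.** *For $X\in\mathcal X_\lambda$ and $R\in\mathcal R$ there are $X\subseteq X^1\subseteq X^2$ in $\mathcal X_\lambda$ such that $X^2\setminus X$ is countable and $C\langle X^2\rangle$ has value $[R]$ over $C\langle X^1\rangle$.*

PROOF: Regard $R$ as a cell $G(\bar b)$ over $C\langle Y\rangle$. Each coordinate of $\bar b$ belongs to $N$. Let $\mathcal F_k$ be the set of disjoint pairs $(A',R')$ such that

- $A'$ and $A'\cup R'$ are countable subcomplexes of $L$;
- over $C\langle Y_i\cup A'\rangle$, the complex $R'$ presents an algebra isomorphic to some $G(\bar b')$ with $\bar b'\restriction k=\bar b\restriction k$.

Then $\mathcal F_k\in N$, and $\mathcal F_k$ contains a pair with second component $R$. No set of size less than $\lambda$ meets all second components of $\mathcal F_k$. Otherwise there would be such a set in $N$, and it would be a subset of $N$, whereas $R\cap N=\emptyset$.

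So we can choose $(A_k^\alpha,R_k^\alpha)\in\mathcal F_k$, for $\alpha<\lambda$ and $k<\omega$, with all $R_k^\alpha$ disjoint from each other and from $X$. For each $\alpha$, the set $\bigcup_kA_k^\alpha$ meets $\bigcup_kR_k^\beta$ for only countably many $\beta$. By the free set theorem there are distinct $\alpha_k$ such that $A_k^{\alpha_k}\cap R_l^{\alpha_l}=\emptyset$ for all $k,l$. Put
$$X^1=X\cup\bigcup_kA_k^{\alpha_k},\qquad X^2=X^1\cup\bigcup_kR_k^{\alpha_k}.$$
Over $C\langle X^1\rangle$, the algebra $C\langle X^2\rangle$ is a free product of cells $G(\bar b_k)$ with $\bar b_k$ converging to $\bar b$. Apply Lemma 3.3. ∎

Given $X$ and $U$, let $\kappa=|U|+\mathfrak c<\lambda$. By the Claim there is a continuous chain in $\mathcal X_\lambda$ of length $\kappa$ which starts at $X$, has countable steps, covers $U$, and in which each $[R]$ with $R\in\mathcal R$ is the value of $\kappa$ many steps. By (5) and (9), Lemma 3.2 applies to this chain. Let $X'$ be its union. ∎

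PROOF OF THEOREM 3.1: By Lemma 1.2 it suffices to show that every $M=C\langle K\rangle$ has a *decomposition* $M_0\otimes\bigotimes_iZ_i$, where the $Z_i$ are powers and the *exceptional factor* $M_0$ is good over $C$ and has size at most $\mathfrak c$. We use induction on $\lambda=|K|$. The case $\lambda\le\mathfrak c$ is trivial.

Suppose $\lambda>\mathfrak c$ is regular. By Lemma 3.7, $K$ is the union of a continuous chain in $\mathcal X_\lambda$ with constant steps. So $M$ is constant over $C\langle X\rangle$ for some $X$ of size less than $\lambda$, and the induction hypothesis applies to $X$.

Suppose $\lambda>\mathfrak c$ is singular. Let $\langle\theta_i:i<\mathrm{cf}(\lambda)\rangle$ be an increasing continuous sequence of cardinals with limit $\lambda$ and $\theta_0\ge\mathfrak c+\mathrm{cf}(\lambda)$. Enumerate $M$ in length $\lambda$; all enumerations may have repetitions.

By recursion on $n<\omega$, simultaneously for all $i$, we choose algebras $A_{i,n}=C\langle X_{i,n}\rangle$ with $X_{i,n}\in\mathcal X_{\theta_i^+}$. Each comes with a decomposition and an enumeration of length $\theta_i$. For $n=0$ the choice is arbitrary, and the decomposition comes from the induction hypothesis. At the next stage we use Lemma 3.7 to arrange:

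(10) $A_{i,n+1}$ is constant over $A_{i,n}$, and its decomposition extends that of $A_{i,n}$ by new factors.

(11) $A_{i,n+1}$ contains the elements with index less than $\theta_i$ in the enumerations of $M$ and of all the $A_{j,n}$.

(12) $A_{i,n+1}$ contains a subproduct of the decomposition of $A_{i+1,n}$ which includes the exceptional factor and $A_{i,n}\cap A_{i+1,n}$.

Requirements (11) and (12) involve at most $\theta_i$ elements, so this is possible.

Put $A_i=\bigcup_nA_{i,n}$. By (10), each $A_i$ has a decomposition. By (11), the $A_i$ form an increasing continuous chain with union $M$. By (12), $A_i$ is a subproduct of the decomposition of $A_{i+1}$ which includes the exceptional factor. So $A_{i+1}$ is constant over $A_i$. Hence $M$ is constant over $A_0$, and $M$ has a decomposition.

Finally we count. There are at most $2^{\mathfrak c}$ possibilities for the pair $(C,M_0)$. Given this pair, an algebra of size $\aleph_\alpha$ is determined by the multiplicities of at most $\mathfrak c$ powers different from $C$, each multiplicity being a cardinal at most $\aleph_\alpha$. Therefore
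$$I(\aleph_\alpha)\le2^{\mathfrak c}\cdot(|\alpha|+\aleph_0)^{\mathfrak c}=(|\alpha|+2)^{\mathfrak c}.$$
∎

## 4. The two alternatives exclude each other

PROOF OF THE THEOREM: By Theorems 2.2 and 3.1, one of (A) and (B) holds. Suppose (B) holds. Given an infinite cardinal $\kappa$, put $\nu=2^\kappa$ and $\alpha=\nu+\omega$. Then $\aleph_\alpha\ge\nu^{+\omega}$, so

(13) $I(\aleph_\alpha)\ge2^\nu>\nu=(|\alpha|+2)^\kappa$.

Taking $\kappa=\mathfrak c$, we see that (A) fails. ∎

Thus (B) is equivalent to $\mathrm{Pr}_*(T)$. This property is $\Sigma^1_2$ in a code for $T$, so by Shoenfield's absoluteness theorem, forcing cannot move a variety across the gap. It also follows that any bounded form of Kaplansky's theorem implies the form (A).

**Corollary 4.1.** *For a Mal'tsev variety the following are equivalent:*

(i) *Alternative* (A) *holds.*

(ii) *For some infinite cardinal $\theta$, every good algebra is a free product, over a common subalgebra, of algebras of size at most $\theta$.*

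(iii) *$I(\lambda)<2^{<\lambda}$ for some uncountable limit cardinal $\lambda$.*

PROOF: Clearly (i) implies (ii). Counting as above, (ii) gives $I(\aleph_\alpha)\le(|\alpha|+2)^\kappa$ with $\kappa=2^\theta$. This gives (iii) for the cardinal $\aleph_\alpha$ chosen in (13). Finally, (iii) contradicts (B), so it implies (A). ∎

Both alternatives occur for varieties of groups. In the variety of all groups, projective groups are free, so (A) holds. The next corollary shows how $\mathrm{Pr}_*(T)$ can be verified in practice.

**Corollary 4.2.** *Let $T$ be a locally finite variety of groups containing a finite non-nilpotent group $H$. Then $T$ has at least $2^{<\lambda}$ non-isomorphic projective groups in every uncountable limit cardinal $\lambda$.*

PROOF: Write $[x,{}_nu]$ for the $n$-fold commutator $[x,u,\dots,u]$. By Zorn's theorem that finite Engel groups are nilpotent, there are $g,a\in H$ with $[g,{}_na]\ne1$ for all $n$.

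The group $F(u,x)$ is finite, so the endomorphism $u\mapsto u$, $x\mapsto[x,u]$ has an idempotent iterate, say the $n$-th, with $n\ge1$. Hence the equation $x=[x,{}_nu]$ presents a projective extension of $F(u)$. With dummy variables added, it is a cell type $G$.

Over $H$ we have $G(1)=H$. But $G(a)\ne H$, since it has two retractions onto $H$, given by $x\mapsto1$ and $x\mapsto[g,{}_na]$. So $G(a)^{(\omega)}\not\cong_HG(1)^{(\omega)}$, and $\mathrm{Pr}_*(T)$ holds. ∎

## References

[Ba] H. Bass, Big projective modules are free, Illinois J. Math. 7 (1963), 24–31

[EkMe] P.C. Eklof and A.H. Mekler, Almost free modules: set-theoretic methods, North-Holland 1990

[GeSh] S. Geschke and S. Shelah, The number of openly generated Boolean algebras, J. Symbolic Logic 73 (2008), 151–164

[Ha] A. Hajnal, Proof of a conjecture of S. Ruziewicz, Fund. Math. 50 (1961), 123–128

[Ho] W. Hodges, In singular cardinality, locally free algebras are free, Algebra Universalis 12 (1981), 205–220

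[HyPaQu] T. Hyttinen, G. Paolini and D.E. Quadrellaro, The Construction Principle and superstability of free objects in varieties of algebras, arXiv:2603.04067

[Je] T. Jech, Set theory, third edition, Springer 2003

[Ka] I. Kaplansky, Projective modules, Ann. of Math. 68 (1958), 372–377

[Ko] S. Koppelberg, Projective Boolean algebras, in: Handbook of Boolean algebras, vol. 3, North-Holland 1989, 741–773

[MaRoVo] M. Makkai, J. Rosický and L. Vokřínek, On a fat small object argument, Adv. Math. 254 (2014), 49–68

[MeSh] A.H. Mekler and S. Shelah, Almost free algebras, Israel J. Math. 89 (1995), 237–259

[MeShSp] A.H. Mekler, S. Shelah and O. Spinas, The essentially free spectrum of a variety, Israel J. Math. 93 (1996), 1–8

[Rø] M. Rørdam, Classification of nuclear, simple $C^*$-algebras, in: Encyclopaedia Math. Sci. 126, Springer 2002

[Sh1] S. Shelah, A compactness theorem for singular cardinals, free algebras, Whitehead problem and transversals, Israel J. Math. 21 (1975), 319–349

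[Sh2] S. Shelah, Classification theory and the number of non-isomorphic models, second edition, North-Holland 1990
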